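\documentclass[12pt,reqno,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\RCA}{\mathrm{RCA}_0}
\newcommand{\RCAs}{\mathrm{RCA}_0^*}
\newcommand{\AMT}{\mathrm{AMT}}
\newcommand{\COH}{\mathrm{COH}}
\newcommand{\FIP}{\mathrm{FIP}}
\newcommand{\WKL}{\mathrm{WKL}}
\newcommand{\IS}{\mathrm{I}\Sigma}
\newcommand{\BS}{\mathrm{B}\Sigma}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title[AMT and $\Sigma_2$ bounding]{The atomic model theorem is
  restricted $\Pi^1_2$ conservative over $\Sigma_2$ bounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the atomic model theorem is conservative over
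  $\RCA+\BS_2$ for restricted $\Pi^1_2$ sentences, which answers a
  question of Hirschfeldt, Shore and Slaman. We then adapt the proof
  to include the cohesiveness principle, at this and every higher
  level of induction and bounding. If the sentences may also contain
  an existential number parameter, then the atomic model theorem
  remains conservative over $\IS_n$ for $n\geq1$ and over $\BS_n$ for
  $n\geq3$, but it is not conservative over $\BS_2$.
\end{abstract}

\maketitle

\section{Introduction}

Many objects in countable mathematics are built from finite
approximations, by meeting dense requirements one after another.
Generic reals are built this way, and so are atomic models. In reverse
mathematics the resulting existence theorems are among the weakest
that are not computably true, and their weakness is usually expressed
by conservation theorems.

In the following definition, a theory is a deductively closed,
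consistent set of sentences, and a model comes with its elementary
diagram.

\begin{defn}
  Let $T$ be a complete theory. A formula $\alpha(\bar x)$ consistent
  with $T$ is an atom if, for every $\psi(\bar x)$, $T$ proves
  $\alpha\to\psi$ or $\alpha\to\neg\psi$. The theory is atomic if every
  formula consistent with it is implied by an atom. A model is atomic
  if each of its tuples satisfies an atom. The atomic model theorem,
  $\AMT$, says that every complete atomic theory has an atomic model.
\end{defn}

Hirschfeldt, Shore and Slaman \cite{HSS} began the study of $\AMT$ in
reverse mathematics. Among other things, they showed that it implies
that for every $X$ there is a set not computable from $X$.
Hirschfeldt, Lange and Shore \cite{HLS} later showed that it is
equivalent to the homogeneous model theorem.

We will consider two other principles of a similar kind. The
cohesiveness principle $\COH$ \cite{CJS} says that for every sequence
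$\langle R_i\rangle$ of sets there is an infinite set which, for each
$i$, is almost contained in $R_i$ or in its complement. The finite
intersection principle $\FIP$ \cite{DM} says that every family of
sets, not all empty, has a maximal subfamily with the finite
intersection property. By work of Diamondstone, Downey, Greenberg and
Turetsky \cite{DDGT} and of Cholak, Downey and Igusa \cite{CDI},
$\FIP$ is equivalent over $\RCA$ to the existence of a 1-generic
relative to every set. We use it only in this form.

Each of these principles asks for a set with a $\Pi^0_3$ property.
Their known consequences suggest that they say nothing about sets with
simpler properties, and the next definition makes this precise.

\begin{defn}[Hirschfeldt and Shore \cite{HS}]
  A sentence is restricted $\Pi^1_2$, or r-$\Pi^1_2$, if it has the
  form
  \[
    \forall X\,\bigl(\Theta(X)\to\exists Y\,\varphi(X,Y)\bigr),
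  \]
  where $\Theta$ is arithmetical and $\varphi$ is $\Sigma^0_3$.
\end{defn}

Up to equivalence, this class contains all $\Pi^1_1$ sentences, as
well as weak K\"onig's lemma, Ramsey's theorem for pairs, and the
existence of diagonally noncomputable functions. Below, $\IS_n$ and
$\BS_n$ are the induction and bounding schemes for $\Sigma^0_n$
formulas with set parameters.

\begin{thm}\label{T:known}
  The following conservation results hold.
  \begin{enumerate}
  \item {\rm(Hirschfeldt and Shore \cite{HS})} $\COH$ is r-$\Pi^1_2$
    conservative over $\RCA$.
  \item {\rm(Hirschfeldt, Shore and Slaman \cite{HSS})} $\AMT$ is
    r-$\Pi^1_2$ conservative over $\RCA$ and over $\RCA+\IS_2$. It is
    $\Pi^1_1$ conservative over $\RCA+\BS_2$.
  \item {\rm(Chong, Slaman and Yang \cite{CSY} for $\BS_2$; Cholak,
      Jockusch and Slaman \cite{CJS} for $\IS_2$; Belanger \cite{Be}
      in general)} For $n\geq2$, $\COH$ is $\Pi^1_1$ conservative over
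    $\RCA+\BS_n$ and over $\RCA+\IS_n$.
  \end{enumerate}
\end{thm}

There is a reason for the weaker conclusion over $\BS_2$ in (2). The
proofs over $\RCA$ and $\IS_2$ add Cohen generics. These yield a
stronger principle, $\Pi^0_1\mathrm G$, which together with $\BS_2$
implies $\IS_2$ \cite{HSS}. Hirschfeldt, Shore and Slaman therefore
treated $\BS_2$ separately, by a priority argument with Shore
blocking. They asked whether $\AMT$ is r-$\Pi^1_2$ conservative over
$\BS_2$ \cite[Question 7.3]{HSS}. Further conservation theorems for
this class were proved by Kreuzer and Yokoyama \cite{KY} and by Shore
\cite{Sh}, over other base theories. To our knowledge the question has
remained open.

We answer it positively, and for all three principles together.

\begin{thm}\label{T:main}
  Let $\Gamma$ be $\BS_n$ or $\IS_n$, where $n\geq2$. Then
  \[
    \RCA+\Gamma+\AMT+\COH+\FIP
  \]
  is r-$\Pi^1_2$ conservative over $\RCA+\Gamma$.
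\end{thm}

The earlier proofs of r-$\Pi^1_2$ conservation for $\AMT$ produce a
single extension in which no $\Sigma^0_3$ formula gains a solution.
Such an extension gives conservation for the following larger class,
which lies within the generalized classes of Shore \cite{Sh}.

\begin{defn}
  A sentence is parametrized r-$\Pi^1_2$ if it has the form
  \[
    \forall X\,\exists c\,\bigl(\Theta(X,c)\wedge
    \exists Y\,\varphi(X,c,Y)\bigr),
  \]
  where $c$ is a number variable, $\Theta$ is arithmetical and
  $\varphi$ is $\Sigma^0_3$.
\end{defn}

Every r-$\Pi^1_2$ sentence can be put in this form, by using $c=0$ to
signal that its hypothesis fails. For the larger class, $\BS_2$ really
is exceptional.

\begin{thm}\label{T:param}
  Let $\Gamma$ be $\IS_n$ with $n\geq1$, or $\BS_n$ with $n\geq2$.
  Then $\RCA+\Gamma+\AMT$ is conservative over $\RCA+\Gamma$ for
  parametrized r-$\Pi^1_2$ sentences if and only if $\Gamma$ is not
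  $\BS_2$.
\end{thm}

So a proof of Theorem \ref{T:main} cannot protect all $\Sigma^0_3$
formulas at once. Ours fixes one formula and builds a generic for it
inside the model. The new step is Lemma \ref{L:block}, which shows
that $\BS_2$ suffices to defeat a whole block of potential solutions
with one finite string. It is a blockwise form of the argument in
\cite{HS,HSS} that a forced $\Pi^0_2$ statement has a computable
solution. The surrounding construction follows Belanger's version of
Friedberg jump inversion over $\BS_2$ \cite{Be}, and we use his route
from weak K\"onig's lemma to $\COH$.

We treat $\AMT$ and $\FIP$ first, and then change the construction to
obtain $\COH$. The last section proves Theorem \ref{T:param}. We refer
to Simpson \cite{Si} for reverse mathematics, and to H\'ajek and
Pudl\'ak \cite{HP} for fragments of arithmetic.

\section{The AMT case}\label{S:amt}

In this section and the next, we extend a model of $\BS_2$ to a model
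of $\AMT$ without adding a solution to a given $\Sigma^0_3$ formula.
Here we fix notation and prove the lemmas that do not depend on how
the generic is chosen.

Throughout, $M$ is a countable model of first-order $\IS_1$, and a
\emph{class} is any subset of $M$. We write $\Sigma_k(A)$, $\Pi_k(A)$
and $\Delta_k(A)$ for the collections of classes so definable in
$(M,A)$, with number parameters. A set coded by an element of $M$ is
\emph{$M$-finite}. A class is \emph{regular} if its bounded initial
segments are $M$-finite. The theory $\RCAs$ is obtained from $\RCA$ by
replacing $\IS_1$ with bounded induction and exponentiation. It proves
$\BS_1$ \cite{SS}.

We use the following standard facts, for $k,j\geq1$; see \cite{HP} and
\cite[Section 2]{Be}.

\begin{enumerate}
\item[(F1)] $\IS_{k+1}$ implies $\BS_{k+1}$, which implies $\IS_k$,
  which implies $\BS_k$. Under $\BS_k$, both $\Sigma_k(A)$ and
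  $\Pi_k(A)$ are closed under bounded quantification. Also,
  $(M,A)\models\IS_k$ if and only if every $\Sigma_k(A)$ class is
  regular. In that case nonempty $\Sigma_k(A)$ and $\Pi_k(A)$ classes
  have least elements.
\item[(F2)] If $(M,A)\models\IS_1$, then $(M,\Delta_1(A))$ satisfies
  $\RCA$ and the same induction and bounding schemes as $(M,A)$. Its
  sets are the total $\{0,1\}$-valued functions $\Phi_i^A$, for
  $i\in M$.
\item[(F3)] If $(M,A)\models\BS_{k+1}$, then
  $(M,\Delta_{k+1}(A))\models\RCAs$, and $\Delta_{k+1}(A)$ consists of
  the classes that are $\Delta_1$ in a complete $\Sigma_k(A)$ class.
  If $(M,A)$ satisfies $\BS_{k+j}$ or $\IS_{k+j}$, then
  $(M,\Delta_{k+1}(A))$ satisfies $\BS_j$ or $\IS_j$, respectively.
\end{enumerate}

A \emph{string} is an $M$-finite binary string, and we write
$\sigma\preceq\tau$ if $\tau$ extends $\sigma$. A class $U$ of strings
is \emph{open} if it is closed under extension, and \emph{dense} if
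every string has an extension in $U$. A string \emph{avoids} $U$ if
none of its extensions is in $U$. It \emph{decides} an open class $U$
if it belongs to $U$ or avoids $U$.

A regular class $G$ \emph{meets} $U$ if one of its initial segments is
in $U$. If an initial segment $\tau$ of $G$ decides the open class
$U$, then $G$ meets $U$ exactly when $\tau\in U$. We call $G$
\emph{$k$-generic over $A$} if every open $\Sigma_k(A)$ class is
decided by an initial segment of $G$.

Let $\langle W_e\rangle$ be the usual uniform listing of the open
$\Sigma_1(A)$ classes. A bounded formula inspects only a bounded part
of its set parameters. Hence, when $G$ is regular, each
$\Sigma_1(A\oplus G)$ class has the form
\begin{equation}\label{E:nf}
  \{x: G\text{ meets }W_{g(x)}\}
\end{equation}
for an elementary function $g$.

We will preserve induction and bounding by keeping the jumps of our
sets inside a fixed model of $\RCAs$.

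\begin{lem}\label{L:control}
  Suppose $(M,\W)\models\RCAs$ and $\Sigma_k(A)\subseteq\W$. Then
  $(M,A)\models\BS_{k+1}$ and $\Delta_{k+1}(A)\subseteq\W$. If
  $(M,\W)$ satisfies $\BS_j$ or $\IS_j$, then $(M,A)$ satisfies
  $\BS_{k+j}$ or $\IS_{k+j}$, respectively.
\end{lem}

\begin{proof}
  Members of $\W$ are regular, so $(M,A)\models\IS_k$. In a
  $\Sigma_{k+j}(A)$ formula, the part after the first $j$ blocks of
  quantifiers defines a member of $\W$. The formula is therefore
  equivalent to a $\Sigma_j$ formula with a parameter from $\W$. This
  gives the last statement. For $j=1$, it also gives the others, since
  $\RCAs$ proves $\BS_1$ and $\Delta_1$ comprehension.
\end{proof}

Our generics will be obtained by iterating a function on strings.
Without $\IS_1$ in $\W$, the number of steps may be a proper cut of
$M$. The next lemma shows that this does no harm.

\begin{lem}\label{L:orbit}
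  Suppose $(M,\W)\models\RCAs$, and $H\in\W$ is a total function that
  sends each string to a proper extension. Let $S$ consist of the last
  terms of the $M$-finite sequences $\sigma_0,\dots,\sigma_j$ in which
  $\sigma_0$ is empty and $\sigma_{i+1}=H(\sigma_i)$ for $i<j$. Then
  $S$ is a chain of strings of unbounded length, and both $S$ and
  $G=\bigcup S$ belong to $\W$.
\end{lem}

We call $S$ the \emph{orbit} of $H$, and say that $H$ \emph{generates}
$G$.

\begin{proof}
  A sequence witnessing $\sigma\in S$ consists of distinct initial
  segments of $\sigma$. Its code is thus elementarily bounded in
  $\sigma$, and so $S\in\W$. Two such sequences agree on their common
  domain, by bounded induction, so $S$ is a chain. It is nonempty and
  closed under $H$. If the lengths of its members were bounded, it
  would be $M$-finite and would have a longest member, which is
  impossible. Finally, $G(x)=\sigma(x)$ for some, and for every,
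  $\sigma\in S$ longer than $x$. So $G\in\W$.
\end{proof}

\begin{lem}\label{L:decide}
  Suppose $(M,A)\models\IS_k$, and $\langle U_e\rangle$ is a uniformly
  $\Sigma_k(A)$ sequence of open classes. For all $\sigma$ and $b$,
  some $\tau\succeq\sigma$ decides $U_e$ for every $e<b$.
\end{lem}

\begin{proof}
  Consider the statement that there are $\tau\succeq\sigma$ and an
  $M$-finite $E\subseteq[0,b)$ of size $r$ with $\tau\in U_e$ for all
  $e\in E$. It is $\Sigma_k(A)$, true for $r=0$, and false for
  $r=b+1$. So it holds for some $r$ and fails for $r+1$. Take
  witnesses $\tau,E$ for this $r$. If $e<b$ is not in $E$ and some
  $\rho\succeq\tau$ is in $U_e$, then $\rho$ and $E\cup\{e\}$ are
  witnesses for $r+1$. Hence $\tau$ avoids every such $U_e$.
\end{proof}

Next we translate the two tasks of the construction into tasks about
strings. The first translation is the usual Henkin construction, as in
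\cite{HSS}. What matters for us is that its dense classes are nested,
so that meeting one of them also meets all the earlier ones.

\begin{lem}\label{L:henkin}
  Suppose $(M,A)\models\IS_1$, and $T\in\Delta_1(A)$ is a complete
  atomic theory. There is a uniformly $\Pi_1(A)$ sequence
  $\langle D_m\rangle$ of dense open classes such that
  \begin{enumerate}
  \item $D_r\subseteq D_m$ whenever $m\leq r$, and
  \item if $(M,A\oplus G)\models\IS_1$ and $G$ meets every $D_m$, then
    $\Delta_1(A\oplus G)$ contains an atomic model of $T$.
  \end{enumerate}
\end{lem}

\begin{proof}
  We argue in $\RCA$. Add constants $c_0,c_1,\dots$ to the language,
  and list the sentences of the new language as $\psi_0,\psi_1,\dots$.
  Consistency of such a sentence with $T$ is decidable from $T$.

  We define a sentence $\chi_\sigma$ consistent with $T$, by recursion
  on $\sigma$. For the empty string take a tautology. Given
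  $\chi_\sigma$ with $|\sigma|=s$, the string $\sigma1$ \emph{adopts}
  $\psi_s$ and the string $\sigma0$ adopts $\neg\psi_s$, except that
  if only one of these is consistent with $T+\chi_\sigma$, both
  strings adopt that one. Form $\chi_{\sigma i}$ by conjoining the
  adopted sentence to $\chi_\sigma$. If this sentence is
  $\exists x\,\xi(x)$, also conjoin $\xi(c_r)$, where $r$ is the least
  number greater than the index of every constant used so far.

  The sentences adopted along any $G$ form a complete Henkin theory
  extending $T$. As in the proof of \cite[Theorem II.8.4]{Si}, it
  yields a model of $T$, computable from $A\oplus G$, in which every
  element is named by a constant.

  Let $\chi_\sigma^m(x_0,\dots,x_m)$ be obtained from $\chi_\sigma$ by
  replacing each $c_j$ with a new variable $x_j$ and existentially
  quantifying those with $j>m$. Put
  \[
    D_m=\{\sigma:\chi_\sigma^m\text{ is an atom in }x_0,\dots,x_m\}.
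  \]
  These classes are uniformly $\Pi_1(A)$. They are open, because a
  consistent formula that implies an atom is an atom. They satisfy
  (1), because existentially quantifying variables of an atom gives an
  atom.

  For density, fix $\sigma$ and $m$. By extending $\sigma$ we may
  assume that $c_m$ occurs in $\chi_\sigma$. Let $r\geq m$ be the
  largest index of a constant in $\chi_\sigma$, and let
  $\alpha(x_0,\dots,x_r)$ be an atom that implies $\chi^r_\sigma$.
  Extend $\sigma$ one bit at a time, keeping
  $\chi_\tau\wedge\alpha(c_0,\dots,c_r)$ consistent with $T$. This can
  be done, since one of $\psi_s,\neg\psi_s$ preserves consistency, and
  each new witness is a fresh constant of index greater than $r$. Once
  $\alpha(c_0,\dots,c_r)$ has been listed, it is a conjunct of
  $\chi_\tau$. Then $\tau\in D_r\subseteq D_m$.

  Finally, suppose $G$ meets every $D_m$. Any tuple in the model is
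  named as $(c_{j_1},\dots,c_{j_p})$ with all $j_q\leq m$, for some
  $m$. If $\sigma\in D_m$ is an initial segment of $G$, the tuple
  satisfies the atom
  $\exists\bar x\,(\chi_\sigma^m(\bar x)\wedge\bigwedge_q y_q=x_{j_q})$.
\end{proof}

A \emph{solution} of a formula $\varphi(Y)$ is a class that satisfies
it.

\begin{lem}\label{L:normal}
  Suppose $(M,A)\models\IS_1$, and $\varphi(Y)$ is a $\Sigma^0_3$
  formula with parameters from $M$ and $\Delta_1(A)$. There are
  uniformly $\Sigma_1(A)$ open classes $V_{e,x}$ such that the
  following are equivalent whenever $(M,A\oplus G)\models\IS_1$.
  \begin{enumerate}
  \item $\varphi$ has a solution in $\Delta_1(A\oplus G)$.
  \item For some $e$, $G$ meets $V_{e,x}$ for every $x$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For regular $Y$, we can write $\varphi(Y)$ as
  $\exists u\,\forall x\,\exists y\,R(u,x,Y\res y)$ with
  $R\in\Delta_1(A)$. For $e=\langle i,u\rangle$, put $\tau\in V_{e,x}$
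  if there is a string $\rho$ of length greater than $x$ such that
  $\Phi_i^{A\oplus\tau}$ computes every bit of $\rho$, and
  $R(u,x,\rho\res y)$ holds for some $y\leq|\rho|$.

  Suppose $Y=\Phi_i^{A\oplus G}$ is a solution with witness $u$. By
  $\BS_1$, each initial segment of $Y$ is computed from $A$ and an
  initial segment of $G$. So $G$ meets every $V_{e,x}$. Conversely, if
  $G$ meets every $V_{e,x}$, then $\Phi_i^{A\oplus G}$ is total and
  $\{0,1\}$-valued, and it is a solution with witness $u$.
\end{proof}

\section{Construction}\label{S:con}

Fix $A$ with $(M,A)\models\BS_2$. Fix also a $\Sigma^0_3$ formula
$\varphi$, with parameters from $M$ and $\Delta_1(A)$, that has no
solution in $\Delta_1(A)$. Let $\langle V_{e,x}\rangle$ be given by
Lemma \ref{L:normal}, and let $\langle D_m\rangle$ be a uniformly
$\Pi_1(A)$ sequence of dense open classes, nested as in Lemma
\ref{L:henkin}(1).

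One step of the construction handles all requirements whose index is
below the length of the current string. Say that $\langle\tau,d\rangle$
is \emph{good for} $\sigma$ if $\tau\succeq\sigma$ and, with
$b=|\sigma|$,
\begin{enumerate}
\item[(a)] $\tau\in D_b$,
\item[(b)] $\tau$ decides $W_e$ for every $e<b$, and
\item[(c)] for every $e<b$ there is an $x\leq d$ such that $\tau$
  avoids $V_{e,x}$.
\end{enumerate}
Let $F(\sigma)$ be the first coordinate of the least pair that is good
for $\sigma$.

\begin{lem}\label{L:main}
  The function $F$ is total and belongs to $\Delta_2(A)$. Suppose that
  $(M,\W)\models\RCAs$, that $\Delta_2(A)\subseteq\W$, and that
  $H\in\W$ sends each $\sigma$ to a proper extension of $F(\sigma)$.
  If $H$ generates $G$, then
  \begin{enumerate}
  \item $G$ meets every $D_m$ and is 1-generic over $A$,
  \item $\Sigma_1(A\oplus G)\subseteq\W$, and
  \item $\varphi$ has no solution in $\Delta_1(A\oplus G)$.
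  \end{enumerate}
\end{lem}

The difficulty lies in (c). Each single $e$ can be defeated on a dense
open class of strings. But these classes are $\Sigma_2(A)$, and passing
through $b$ of them in turn would use $\IS_2$. We instead run one
computable process that tries to \emph{satisfy} every $e<b$. It must
fail for each $e$, and $\BS_2$ bounds the stages at which it gets
stuck.

\begin{lem}\label{L:block}
  For all $\sigma$ and $b$ there are $\tau\succeq\sigma$ and $d$ such
  that, for every $e<b$, the string $\tau$ avoids $V_{e,x}$ for some
  $x\leq d$.
\end{lem}

\begin{proof}
  Let $V_{e,x,s}$ be the finite part of $V_{e,x}$ enumerated by stage
  $s$. We define strings $\tau_s$ and counters $n_s(e)$, for $e<b$, by
  primitive recursion in $(M,\Delta_1(A))$. Start with $\tau_0=\sigma$
  and all counters equal to $0$.

  At stage $s$, look for $e<b$ and $\rho\succeq\tau_s$ with
  $\rho\in V_{e,n_s(e),s}$. If there is no such pair, change nothing.
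  Otherwise take the least one, and say that $e$ \emph{acts}. Set
  $\tau_{s+1}=\rho0$ and $n_{s+1}(e)=n_s(e)+1$, and leave the other
  counters alone.

  Suppose some $e$ acts at unboundedly many stages. By $\IS_1$, for
  every $x$ there is a stage $s$ at which $e$ acts with $n_s(e)=x$.
  Since $|\tau_s|\geq n_s(e)$, the union $Z=\bigcup_s\tau_s$ is a
  member of $\Delta_1(A)$. It meets $V_{e,x}$ for every $x$. By Lemma
  \ref{L:normal}, $\varphi$ then has a solution in
  $\Delta_1(A\oplus Z)=\Delta_1(A)$, contrary to our assumption.

  We have shown that
  \[
    \forall e<b\ \exists t\ \forall s\geq t\
    (e\text{ does not act at stage }s).
  \]
  By $\BS_2$, one $t$ works for all $e<b$. The string and the counters
  do not change after stage $t$. If some $\rho\succeq\tau_t$ belonged
  to $V_{e,n_t(e)}$ for an $e<b$, it would be enumerated by some stage
  $s\geq t$, and an index would act at that stage. So $\tau_t$ avoids
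  $V_{e,n_t(e)}$ for each $e<b$. As $n_t(e)\leq t$, we may take
  $\tau=\tau_t$ and $d=t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:main}]
  Each of (a), (b) and (c) passes from a string to its extensions. So
  we find a good pair for $\sigma$ by applying, in turn, the density
  of $D_b$, Lemma \ref{L:decide} and Lemma \ref{L:block}. Goodness is
  defined from $\Sigma_1(A)$ formulas by connectives and bounded
  quantifiers. By (F3) it is therefore a relation in the model
  $(M,\Delta_2(A))$ of $\RCAs$. Hence the least good pair exists, and
  $F\in\Delta_2(A)$.

  Let $S$ be the orbit of $H$. By Lemma \ref{L:orbit}, $S$ has members
  of unbounded length, and $F(\sigma)$ is an initial segment of $G$
  for each $\sigma\in S$. Now (1) follows from (a) and (b), because
  the $D_m$ are nested.

  For any $\sigma\in S$ with $|\sigma|>e$, condition (b) gives
  \[
    G\text{ meets }W_e\iff F(\sigma)\in W_e .
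  \]
  So $\{e:G\text{ meets }W_e\}$ is $\Delta_1$ in $S$, $F$ and the
  relation $\tau\in W_e$, all of which are in $\W$. It thus belongs to
  $\W$, and (2) follows from \eqref{E:nf}.

  By (2) and Lemma \ref{L:control}, $(M,A\oplus G)\models\IS_1$. Given
  $e$, take $\sigma\in S$ with $|\sigma|>e$. By (c), $F(\sigma)$ avoids
  some $V_{e,x}$, so $G$ does not meet this class. Lemma
  \ref{L:normal} now gives (3).
\end{proof}

Iterating the construction gives the extension we want.

\begin{thm}\label{T:amt}
  Suppose $(M,A)\models\BS_2$, and $\varphi$ is a $\Sigma^0_3$ formula,
  with parameters from $M$ and $\Delta_1(A)$, that has no solution in
  $\Delta_1(A)$. Then there is an $\X$ containing $A$ such that
  \[
    (M,\X)\models\RCA+\BS_2+\AMT+\FIP
  \]
  and $\varphi$ has no solution in $\X$.
\end{thm}

\begin{proof}
  Let $\W=\Delta_2(A)$. We define $A_0=A$ and $A_{k+1}=A_k\oplus G_k$,
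  for standard $k$, so that $\Sigma_1(A_k)\subseteq\W$ and $\varphi$
  has no solution in $\Delta_1(A_k)$. By Lemma \ref{L:control}, each
  $(M,A_k)$ then satisfies $\BS_2$, and $\Delta_2(A_k)\subseteq\W$.

  At step $k$, choose a complete atomic theory $T_k\in\Delta_1(A_k)$,
  and let $\langle D_m\rangle$ be given by Lemma \ref{L:henkin}. Apply
  Lemma \ref{L:main} to $A_k$, with $H(\sigma)=F(\sigma)0$, to obtain
  $G_k$. Since $M$ is countable, we can arrange that every complete
  atomic theory in $\X=\bigcup_k\Delta_1(A_k)$ is chosen at some step.

  Any finitely many members of $\X$ lie in a single $\Delta_1(A_k)$.
  So $(M,\X)$ satisfies $\RCA+\BS_2$, and $\varphi$ has no solution in
  $\X$. Being a complete atomic theory and being an atomic model of it
  are arithmetical properties, so Lemma \ref{L:henkin} gives $\AMT$.
  Finally, $G_k$ is 1-generic over every member of $\Delta_1(A_k)$,
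  which gives $\FIP$.
\end{proof}

This already answers the question from \cite{HSS}. Suppose
$\RCA+\BS_2$ does not prove the r-$\Pi^1_2$ sentence
$\forall X(\Theta(X)\to\exists Y\varphi(X,Y))$. Then some countable
model of this theory contains a set $A$ such that $\Theta(A)$ holds
and $\varphi(A,Y)$ has no solution. In particular there is no solution
in $\Delta_1(A)$. As $\Theta$ is arithmetical, the sentence also fails
in the model given by Theorem \ref{T:amt}.

\section{The COH case}\label{S:coh}

The model just built has the same $\Delta_2$ classes as $(M,A)$. To
obtain $\COH$ we will need to add some. Lemma \ref{L:main} leaves room
for this, since $H(\sigma)$ may be any proper extension of
$F(\sigma)$. In Friedberg's jump inversion, each step codes one bit of
a given set. Our orbit may have only a cut's worth of steps, so each
step will code a whole initial segment.

\begin{lem}\label{L:code}
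  In the setting of Lemma \ref{L:main}, let $C\in\W$ and let
  \[
    H(\sigma)=F(\sigma)^\frown\bigl(C\res(|\sigma|+1)\bigr).
  \]
  Then $H\in\W$, and if $H$ generates $G$, then
  $C\in\Delta_2(A\oplus G)$.
\end{lem}

\begin{proof}
  Since $C$ and $F$ are in $\W$, so is $H$. Let
  $\mathcal V=\Delta_2(A\oplus G)$. By Lemmas \ref{L:main} and
  \ref{L:control}, we have $(M,A\oplus G)\models\BS_2$ and
  $\mathcal V\subseteq\W$. So $(M,\mathcal V)\models\RCAs$, and
  $F,G\in\mathcal V$.

  Let $K(\sigma)$ be the extension of $\sigma$ to length
  $|F(\sigma)|+|\sigma|+1$ whose new bits agree with $G$. Then
  $K\in\mathcal V$. If $\sigma$ is in the orbit $S$ of $H$, then
  $H(\sigma)$ is the initial segment of $G$ of this length, so
  $K(\sigma)=H(\sigma)$. By bounded induction in $(M,\W)$, the orbit
  of $K$ is also $S$. Lemma \ref{L:orbit} now gives $S\in\mathcal V$.
  Finally,
  \[
    C(x)=G(|F(\sigma)|+x)
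  \]
  for every $\sigma\in S$ with $|\sigma|\geq x$. Hence
  $C\in\mathcal V$.
\end{proof}

It follows that the $\Delta_2$ classes of the extension can be
prescribed freely.

\begin{thm}\label{T:invert}
  Let $A$ and $\varphi$ be as in Theorem \ref{T:amt}. Let $(M,\W)$ be
  a countable model of $\RCAs$ with $\Delta_2(A)\subseteq\W$. Then the
  model $(M,\X)$ in that theorem can be chosen so that its $\Delta_2$
  classes are exactly the members of $\W$.
\end{thm}

\begin{proof}
  List $\W$ as $C_0,C_1,\dots$, and repeat the proof of Theorem
  \ref{T:amt} with this $\W$. At step $k$, use the function $H$ of
  Lemma \ref{L:code} for $C_k$. As before
  $\Delta_2(A_k)\subseteq\W$ for every $k$, and now also
  $C_k\in\Delta_2(A_{k+1})$. The $\Delta_2$ classes of $(M,\X)$ are
  the members of $\bigcup_k\Delta_2(A_k)$, which is $\W$.
\end{proof}

The next lemma is one direction of Belanger's characterization of
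$\COH$ over $\BS_2$ \cite{Be}. It formalizes an argument of Jockusch
and Stephan \cite{JS}, which we recall.

\begin{lem}\label{L:coh}
  Suppose $(M,\X)\models\RCA+\BS_2$, and every infinite $\Delta_2$
  binary tree has a $\Delta_2$ path. Then $(M,\X)\models\COH$.
\end{lem}

\begin{proof}
  Given $\langle R_i\rangle$, let $R_\sigma$ be the set of $x$ such
  that $x\in R_i\leftrightarrow\sigma(i)=1$ for all $i<|\sigma|$. The
  strings $\sigma$ for which $R_\sigma$ has an element greater than
  $|\sigma|$ form an infinite $\Sigma_1$ tree. Let $P$ be a $\Delta_2$
  path. Then each $R_{P\res\ell}$ is unbounded. By the limit lemma and
  $\BS_2$, there is a sequence $\langle p_s\rangle\in\X$ of strings,
  with $|p_s|=s$, such that each $P\res\ell$ is an initial segment of
  $p_s$ for all large $s$.

  Let $x_0=0$. Given $x_k$, search for $s\geq k$ and $x>x_k$ with
  $x\in R_{p_s\res k}$, and let $x_{k+1}$ be the first such $x$ found.
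  The search succeeds, so the set of all $x_k$ is an infinite member
  of $\X$. Given $i$, choose $t>i$ such that $p_s(i)=P(i)$ for all
  $s\geq t$. For $k\geq t$ we have $x_{k+1}\in R_i$ if and only if
  $P(i)=1$. So the set is cohesive.
\end{proof}

We also need the standard extension theorem for weak K\"onig's lemma.
It is due to Simpson and Smith \cite{SS} for $\BS_1$, to Harrington for
$\IS_1$ (see \cite[Section IX.2]{Si}), and to H\'ajek \cite{Ha} for
the higher levels.

\begin{thm}\label{T:wkl}
  Let $\Lambda$ be $\BS_j$ or $\IS_j$, where $j\geq1$. Let $(M,\W_0)$
  be a countable model of $\RCAs+\Lambda$ whose sets are all $\Delta_1$
  in one of them. Then there is a countable $\W\supseteq\W_0$ with
  $(M,\W)\models\RCAs+\Lambda+\WKL$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{T:main}]
  Suppose $\RCA+\Gamma$ does not prove the r-$\Pi^1_2$ sentence
  $\forall X(\Theta(X)\to\exists Y\varphi(X,Y))$. Then there is a
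  countable $(M,A)\models\Gamma$ such that $\Theta(A)$ holds and
  $\varphi(A,Y)$ has no solution in $\Delta_1(A)$.

  Let $\Lambda$ be $\BS_{n-1}$ if $\Gamma$ is $\BS_n$, and $\IS_{n-1}$
  if $\Gamma$ is $\IS_n$. By (F3) and Theorem \ref{T:wkl}, there is a
  countable $\W\supseteq\Delta_2(A)$ with
  $(M,\W)\models\RCAs+\Lambda+\WKL$. Let $\X$ be given by Theorem
  \ref{T:invert}. Then $(M,\X)$ satisfies $\RCA+\AMT+\FIP$. It
  satisfies $\Gamma$ by Lemma \ref{L:control}, and $\COH$ by Lemma
  \ref{L:coh}. The sentence fails in it at $X=A$.
\end{proof}

Any $\Sigma^1_1$ hypothesis can be absorbed into an r-$\Pi^1_2$
sentence. So Theorem \ref{T:main} remains true if, for example, the
failure of $\IS_2$ is added to both theories.

\section{Number parameters}\label{S:param}

In this section we prove Theorem \ref{T:param}. We begin with $\BS_2$,
where we show that the generic of Section \ref{S:con} has to depend on
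$\varphi$.

The reason is that, when $\IS_2$ fails for $A$, no set preserving
$\BS_2$ can have faster growing $\Pi_1$ witnesses than $A$ has. This
is an application of the coding lemma of Chong and Mourad \cite{CM}.
We include the case of their lemma that we need in the proof.

\begin{lem}\label{L:dom}
  Suppose $(M,A\oplus Z)\models\BS_2$, and $\IS_2$ fails in $(M,A)$.
  Let $\pi(x,u)$ be a $\Pi_1(Z)$ formula with
  $\forall x\,\exists u\,\pi(x,u)$. Then there is a $\Sigma_2(A)$
  relation $Q$ such that $\forall x\,\exists t\,Q(x,t)$, and $Q(x,t)$
  implies $\exists u\leq t\,\pi(x,u)$.
\end{lem}

\begin{proof}
  Choose a $\Pi_1(A)$ formula $\eta$ such that $\exists y\,\eta(i,y)$
  holds for $i=0$, passes from $i$ to $i+1$, and fails for some $i=m$.
  Then
  \[
    I=\{i:\forall j\leq i\ \exists y\ \eta(j,y)\}
  \]
  is an initial segment of $[0,m)$ that contains $0$ and is closed
  under successor. For $i\in I$, let $a_i$ be the least $s$ such that
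  $\forall j\leq i\ \exists y\leq s\ \eta(j,y)$. It exists by $\BS_2$
  and (F1). The relation ``$i\in I$ and $a_i=s$'', which we write as
  $a_i=s$, is a Boolean combination of $\Sigma_1(A)$ relations. The
  $a_i$ are unbounded. Otherwise $I$ would be $\Pi_1(A)$, hence
  $M$-finite, and would have a largest element.

  For $i\in I$, let $t_i$ be the least $t$ such that
  $\forall x\leq a_i\ \exists u\leq t\ \pi(x,u)$. Let $f(i)$ be the
  least $j$ such that $\eta(j,y)$ fails for all $y<t_i$. Again these
  exist by $\BS_2$ and (F1). All numbers below $f(i)$ are in $I$, so
  $f(i)\in I$. By the choice of $f(i)$, we have $a_{f(i)}\geq t_i$.
  The graph of $f$ is $\Sigma_2(A\oplus Z)$; write it as
  $\exists z\,\zeta(i,j,z)$ with $\zeta\in\Pi_1(A\oplus Z)$.

  We claim that some $M$-finite function $c\colon[0,m)\to[0,m)$ extends
  $f$. If not, then for each such $c$ there are $i,j<m$ and $z$ with
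  $\zeta(i,j,z)$ and $c(i)\neq j$. These functions $c$ form an
  $M$-finite set, so by $\BS_2$ we can always take $z\leq w$, for a
  fixed $w$. The set
  \[
    \{(i,j):i,j<m\text{ and }\exists z\leq w\ \zeta(i,j,z)\}
  \]
  is $M$-finite by (F1), and it is a subfunction of $f$. Any
  $M$-finite extension of it to a function $[0,m)\to[0,m)$ contradicts
  the choice of $w$. This proves the claim.

  Now let $Q(x,t)$ say that there are $i<m$ and $s\geq x$ with $a_i=s$
  and $a_{c(i)}=t$. This relation is $\Sigma_2(A)$, with $c$ as a
  number parameter. Every $x$ has such a $t$, since the $a_i$ are
  unbounded and $c$ maps $I$ into $I$. If $Q(x,t)$ holds by way of
  $i$, then $x\leq a_i$ and $t\geq t_i$. So
  $\exists u\leq t\,\pi(x,u)$.
\end{proof}

With a number parameter, we can therefore lower any $\Pi^0_3$ property
to a $\Pi^0_2$ one. Let $\IS_2(A)$ be the arithmetical statement that
induction holds for a universal $\Sigma_2(A)$ formula.

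\begin{prop}\label{P:lower}
  For each $\Pi^0_3$ formula $\psi(X,Y)$ there are a $\Pi^0_3$ formula
  $\Theta(A,c)$ and a $\Pi^0_2$ formula $\varphi(A,c,X,Y)$ such that
  $\RCA+\BS_2$ proves
  \begin{enumerate}
  \item if $\Theta(A,c)$ and $\varphi(A,c,X,Y)$, then $\psi(X,Y)$;
  \item if $\neg\IS_2(A)$ and $\psi(X,Y)$, then $\Theta(A,c)$ and
    $\varphi(A,c,X,Y)$ hold for some $c$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Write $\psi$ as $\forall x\,\exists u\,\forall v\,\delta(x,u,v,X,Y)$
  with $\delta$ bounded. Let $Q_c^A(x,t)$ be a universal $\Sigma_2(A)$
  formula, with index $c$. Take $\Theta(A,c)$ to be
  $\forall x\,\exists t\,Q^A_c(x,t)$, and take $\varphi$ to be
  \[
    \forall x\,\forall t\,\bigl(Q^A_c(x,t)\to
    \forall w\ \exists u\leq t\ \forall v\leq w\
    \delta(x,u,v,X,Y)\bigr).
  \]
  By $\BS_1$, the conclusion of this implication is equivalent to
  $\exists u\leq t\ \forall v\ \delta$. This gives (1). Statement (2)
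  holds in every countable model by Lemma \ref{L:dom}, applied with
  $Z=X\oplus Y$.
\end{proof}

Apply this to the $\Pi^0_3$ formula $Y\not\leq_T X$, with $X=A$. The
first consequence is that, in this setting, every new set solves some
new $\Pi^0_2$ problem.

\begin{cor}
  Suppose $(M,A\oplus G)\models\BS_2$, that $\IS_2$ fails in $(M,A)$,
  and that $G\notin\Delta_1(A)$. Then $G$ is a solution of a $\Pi^0_2$
  formula, with parameters from $M$ and $A$, that has no solution in
  $\Delta_1(A)$.
\end{cor}

\begin{proof}
  Take $c$ as in Proposition \ref{P:lower}(2) for $Y=G$. By (1), no
  solution of $\varphi(A,c,A,Y)$ lies in $\Delta_1(A)$.
\end{proof}

The second consequence is the negative half of Theorem \ref{T:param}.

\begin{prop}\label{P:neg}
  There is a parametrized r-$\Pi^1_2$ sentence that is provable from
  $\RCA+\BS_2+\AMT$ but not from $\RCA+\BS_2$.
\end{prop}

\begin{proof}
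  Let $\Theta$ and $\varphi$ be given by Proposition \ref{P:lower} for
  $Y\not\leq_T X$. Let $\Theta'(X,c)$ be $\IS_2(X)$ when $c=0$, and
  $\Theta(X,c-1)$ otherwise. Let $\varphi'(X,c,Y)$ say that $c=0$ or
  $\varphi(X,c-1,X,Y)$. Over $\RCA+\BS_2$, the parametrized sentence
  formed from $\Theta'$ and $\varphi'$ is equivalent to
  \[
    \forall X\,\bigl(\IS_2(X)\vee\exists Y\,(Y\not\leq_T X)\bigr).
  \]
  This follows from $\AMT$, as recalled in the introduction. By Paris
  and Kirby \cite{PK}, there is a first-order model $M$ of $\BS_2$ in
  which $\IS_2$ fails. The sentence is false in
  $(M,\Delta_1(\emptyset))$.
\end{proof}

The same sentence works for $\COH$, for $\FIP$, and for any other
principle that provides a set not computable from a given one.

At all other levels, we can use 2-generics. For $\IS_1$ and $\IS_2$
this is the argument of \cite{HSS}.

\begin{lem}\label{L:twogen}
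  Let $\Gamma$ be $\IS_n$ with $n\geq1$, or $\BS_n$ with $n\geq3$. If
  $(M,A)\models\Gamma$, then there is a $G$ that is 2-generic over $A$
  and has $(M,A\oplus G)\models\Gamma$.
\end{lem}

\begin{proof}
  First suppose that $G$ is 1-generic over $A$. By \eqref{E:nf}, each
  $\Sigma_2(A\oplus G)$ class consists of those $x$ such that, for
  some $u$, $G$ does not meet $W_{g(x,u)}$. By 1-genericity, it equals
  \begin{equation}\label{E:nf2}
    \{x:G\text{ meets }U_x\},\quad\text{where}\quad
    U_x=\{\tau:\exists u\ (\tau\text{ avoids }W_{g(x,u)})\}.
  \end{equation}
  The $U_x$ are open and uniformly $\Sigma_2(A)$.

  Suppose $n\geq3$, and let $\W=\Delta_3(A)$. Let $H(\sigma)$ be the
  least proper extension of $\sigma$ that decides the first $|\sigma|$
  classes in the usual listing of the open $\Sigma_2(A)$ classes. By
  Lemma \ref{L:decide} and (F3), $H$ is total and belongs to $\W$. The
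  class $G$ that it generates is 2-generic over $A$. It meets the
  $e$th listed class exactly when $H(\sigma)$ belongs to that class,
  for any $\sigma$ in the orbit with $|\sigma|>e$. So \eqref{E:nf2}
  gives $\Sigma_2(A\oplus G)\subseteq\W$. By (F3) and Lemma
  \ref{L:control} with $k=2$, we have $(M,A\oplus G)\models\Gamma$.

  Now suppose $\Gamma$ is $\IS_n$ with $n\leq2$. As $M$ is countable,
  there is a regular $G$ that meets every dense class of strings
  definable in $(M,A)$. Then $G$ is 2-generic over $A$. By
  \eqref{E:nf} or \eqref{E:nf2}, each $\Sigma_n(A\oplus G)$ class is
  $\{x:G\text{ meets }U_x\}$ for some uniformly $\Sigma_n(A)$ open
  classes $U_x$. Given $b$, Lemma \ref{L:decide} shows that some
  initial segment $\tau$ of $G$ decides $U_x$ for all $x<b$. Below
  $b$, our class is then $\{x<b:\tau\in U_x\}$, which is $M$-finite.
  By (F1), $(M,A\oplus G)\models\IS_n$.
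\end{proof}

\begin{proof}[Proof of Theorem \ref{T:param}]
  Proposition \ref{P:neg} covers $\BS_2$, so let $\Gamma$ be any of
  the other schemes. Let $(M,A)\models\Gamma$, and let $G$ be given by
  Lemma \ref{L:twogen}. Since $G$ meets every dense open $\Pi_1(A)$
  class, Lemma \ref{L:henkin} shows that each complete atomic theory
  in $\Delta_1(A)$ has an atomic model in $\Delta_1(A\oplus G)$.

  Suppose a $\Sigma^0_3$ formula, with parameters from $M$ and
  $\Delta_1(A)$, has a solution in $\Delta_1(A\oplus G)$. In the
  notation of Lemma \ref{L:normal}, there is an $e$ such that $G$
  meets every $V_{e,x}$. Then $G$ does not meet the open $\Sigma_2(A)$
  class $\{\tau:\exists x\ (\tau\text{ avoids }V_{e,x})\}$. So some
  initial segment $\sigma$ of $G$ avoids it. This means that every
  extension of $\sigma$ has an extension in each $V_{e,x}$. By
  primitive recursion in $(M,\Delta_1(A))$, we can build a member of
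  $\Delta_1(A)$ that extends $\sigma$ and meets every $V_{e,x}$. By
  Lemma \ref{L:normal} again, the formula has a solution in
  $\Delta_1(A)$.

  Iterating this step $\omega$ times gives a model
  $(M,\X)\models\RCA+\Gamma+\AMT$ with $A\in\X$, in which no such
  formula has a solution unless it has one in $\Delta_1(A)$. If a
  parametrized r-$\Pi^1_2$ sentence is not provable from
  $\RCA+\Gamma$, choose $(M,A)$ so that the sentence fails at $X=A$ in
  $(M,\Delta_1(A))$. It then fails in $(M,\X)$ as well.
\end{proof}

We end with two questions. The proof just given does not apply to
$\COH$, because the sets that code a path in Section \ref{S:coh} need
not be 2-generic.

\begin{question}
  For $n\geq3$, is $\COH$ conservative over $\RCA+\BS_n$ for
  parametrized r-$\Pi^1_2$ sentences?
\end{question}

Weak K\"onig's lemma is itself r-$\Pi^1_2$, so it cannot be added to
the stronger theory alone in Theorem \ref{T:main}. We do not know
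whether it can be added to both.

\begin{question}
  Is $\WKL_0+\BS_2+\AMT$ r-$\Pi^1_2$ conservative over
  $\WKL_0+\BS_2$?
\end{question}

\end{document}
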